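\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{corollaryx}[theoremx]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{definitionx}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf{1}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Bth}{\mathsf{B}}
\newcommand{\Dth}{\mathsf{D}}
\newcommand{\Nsb}{\N^{\mathrm{sb}}}
\newcommand{\Nhook}{\N^{\mathrm{hook}}}
\newcommand{\Ngpd}{\N^{\mathrm{gpd}}}
\newcommand{\Nint}{\N^{\mathrm{int}}}
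\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Rk}{Rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\turn}{turn}

\title{Counts and rims in multiparameter persistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Br\"ustle, Oudot, Scoccola, and Thomas showed that the main signed invariants of a two-parameter persistence module have the same total multiplicity, that this count is positive, and that it can be computed from either the births or the deaths of the module.
We determine the finite posets on which these counts agree, and those on which they are positive: in both cases they are the crown-free posets.
On grids with three or more parameters the counts differ and can be negative, which answers two questions of those authors.
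We then construct, for every number of parameters, a positive count that extends the two-parameter count, equals one on spreads, bounds the number of bars of every slice, and can be computed from either the births or the deaths.
The construction uses a new invariant, the rim, which the births and the deaths have in common.
In three parameters the rim is a collection of closed lattice curves decorated with matrices, and the total multiplicity of the signed barcode is the sum of their turning numbers.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
A finite dimensional representation of a linear order is described by its barcode, and one of its basic invariants is the number of bars $\N^1$.
Representations of other posets usually have no barcode.
Several substitutes assign to a representation a formal integer combination of \emph{spreads}, that is, of connected convex subsets.
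Among them are the generalized persistence diagram \cite{KM}, the signed barcode \cite{BOO}, the minimal rank decomposition by hooks \cite{BOOS}, the interval Euler characteristic \cite{AENY2,EK}, and the interval-decomposable replacements \cite{AENY}.
Adding up the coefficients gives a \emph{count}: an integer-valued isomorphism invariant that is additive on direct sums.
We write $\Ngpd$, $\Nsb$, $\Nhook$, and $\Nint$ for the first four of these counts.

Br\"ustle, Oudot, Scoccola, and Thomas \cite[Theorem~A]{BOST} proved that, on a finite two-dimensional grid, all five counts equal
\[
\N^2(M)=\dim M-\dim x_1M-\dim x_2M+\dim x_1x_2M .
\]
They also proved that $\N^2(M)$ is the number of birth-curves and the number of death-curves of $M$, these being the indecomposable summands of the cokernel and of the kernel of $x_1x_2$.
The count $\N^2$ bounds the number of bars of every one-parameter slice, and it equals one exactly on spread representations \cite[Theorem~B, Corollary~C]{BOST}.
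See \cite{BBS} for a recent survey of the area.

\subsection{Problem statement and summary of contributions}
For $n\geq3$ parameters, $\Nsb$ can be negative, and can differ from $\Ngpd$ and $\Nint$ \cite{BOST}.
In \cite[Section~1.4.2]{BOST} it is asked whether $\N^1$ and $\N^2$ extend to $n\geq 3$ parameters, and two specific questions are posed.

\smallskip
\emph{Do $\Ngpd$ and $\Nint$ remain positive? Do they remain equal?}
\smallskip

\noindent
We answer both in the negative, over every field (Corollary~\ref{cor:grids}).
In fact, we find exactly the finite posets on which the counts agree, and those on which they are positive (Theorem~\ref{thm:posets}).
This rules out the candidates proposed in \cite{BOST}, and leaves the general problem.

\smallskip
\emph{Is there an $n$-parameter count with the properties of $\N^2$?}
\smallskip

\noindent
We construct one for every $n$ (Theorem~\ref{thm:count}).
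For $n=3$, it is again a count of curves, now taken with weights (Theorem~\ref{thm:curves}).

\subsection{Main results}
We start with a formula that makes sense on any finite poset.

\begin{definitionx}
Let $P$ be a finite poset with M\"obius function $\mu$.
The \emph{M\"obius count} of $M\in\rep(P)$ is
\[
\N^\mu(M)=\sum_{a\leq b}\mu(a,b)\,\rk(M_a\to M_b).
\]
\end{definitionx}

This is $\N^1$ on a chain and $\N^2$ on a two-dimensional grid.

\begin{definitionx}
Let $m\geq2$.
An \emph{$m$-crown} in $P$ consists of $2m$ distinct elements $a_i,b_i$, with $i\in\Z/m\Z$, among which the only strict relations are $a_i<b_i$ and $a_{i+1}<b_i$.
If $m=2$, we also require that no $c\in P$ satisfy $a_1,a_2\leq c\leq b_1,b_2$.
A poset is \emph{crown-free} if it contains no crown.
\end{definitionx}

Two-dimensional grids are crown-free.
So are all dismantlable lattices, in particular all planar lattices \cite{KR}, and all posets whose Hasse diagram is a tree.
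In the next result, $\N^{(\alpha,\mathcal B)}$ is the sum of the coefficients of an additive invariant $\alpha$ in a basis $\mathcal B$; see Section~\ref{sec:counts}.

\begin{theoremx}\label{thm:posets}
Let $P$ be a finite poset. Then $\Nsb=\Nhook=\N^\mu$ on $\rep(P)$, and the following are equivalent.
\begin{enumerate}
\item The poset $P$ is crown-free.
\item We have $\N^{(\alpha,\mathcal B)}=\N^\mu$ whenever $\alpha$ determines the rank invariant and $\mathcal B$ is a basis for $\alpha$ consisting of spread representations. In particular, $\Nsb=\Ngpd=\Nint$.
\item Two of the counts $\Nsb$, $\Ngpd$, $\Nint$ are equal.
\item One of the counts $\Nsb$, $\Ngpd$, $\Nint$ is strictly positive on all non-zero representations.
\end{enumerate}
If these conditions hold, then $\N^\mu(M)\geq\N^1(M|_C)$ for every chain $C\subseteq P$, and $\N^\mu(M)=1$ if and only if $M$ is a spread representation.
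\end{theoremx}

\begin{corollaryx}\label{cor:grids}
Let $\G$ be a product of $n\geq3$ finite chains, each with at least two elements.
The counts $\Nsb$, $\Ngpd$, $\Nint$ on $\rep(\G)$ are pairwise distinct, and all three vanish on some non-zero representation.
There is a representation on which all three are negative if and only if $\G$ is not a grid of size $2\times2\times m$.
\end{corollaryx}

We turn to the construction of a positive count.
We identify the category $\rep_0(\Z^n)$ of finite dimensional representations of $\Z^n$ with that of finite dimensional $\Z^n$-graded $\kk[x_1,\dots,x_n]$-modules.
The \emph{births} and the \emph{deaths} of $M$ are
\[
\Bth M=M/x_1\cdots x_nM,\qquad \Dth M=\{z\in M: x_1\cdots x_nz=0\}.
\]
For $n=2$, their summands are the birth-curves and, up to a shift, the death-curves.

\begin{definitionx}
The \emph{subdivision} of $M\in\rep_0(\Z^n)$ is the representation $M'$ with $M'_q=M_{\lfloor q/2\rfloor}$, the floor being taken coordinatewise.
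The \emph{rim} of $M$ is
\[
\rho M=\im\big(\Dth(M')\hookrightarrow M'\twoheadrightarrow\Bth(M')\big)\in\rep_0(\Z^n).
\]
\end{definitionx}

Informally, births and deaths have codimension one, and the rim is the locus of codimension two along which they meet.
Our count is a weighted number of indecomposable summands of the rim (Definition~\ref{def:count}).
In the statement, a \emph{twisted spread representation} is one whose support is a spread, on which all spaces have dimension one and all structure morphisms are invertible.
For $n\leq2$ these are just the spread representations.

\begin{theoremx}\label{thm:count}
There are counts $\N^n$ on $\rep_0(\Z^n)$, for all $n\geq3$, which are invariant under translations and permutations of coordinates and have the following properties.
\begin{enumerate}
\item If $M$ is supported on $\Z^{n-1}\times\{0\}$, then $\N^n(M)=\N^{n-1}(M)$.
\item We have $\N^n(M)=\N^n(\Bth M)=\N^n(\Dth M)$.
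\item We have $\N^n(M)\geq\N^1(M|_C)$ for every chain $C\subseteq\Z^n$. In particular, $\N^n(M)>0$ if $M\neq0$.
\item We have $\N^n(M)=1$ if and only if $M$ is a twisted spread representation.
\end{enumerate}
\end{theoremx}

In three parameters, the summands of the rim can be classified.
Each is given by a closed curve $\gamma$ in $\Z^3$ and an invertible matrix $\T$.
We call $\gamma$ a \emph{rim-curve} of $M$, and count it with multiplicity the size of $\T$.
A rim-curve has a turning number $\turn(\gamma)$, and a linking number $\lk(\gamma,\ell)$ with each increasing lattice path $\ell$; see Section~\ref{sec:curves}.

\begin{theoremx}\label{thm:curves}
If $M\in\rep_0(\Z^3)$, then $\rho M$ is, in an essentially unique way, a finite direct sum of band representations $\kk_{(\gamma,\T)}$.
The same pairs $(\gamma,\T)$ occur for $M$, $\Bth M$, and $\Dth M$.
Summing over the rim-curves of $M$, we have
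\[
\Nsb(M)=\sum_\gamma\turn(\gamma),\qquad
\N^1(M|_\ell)=\sum_\gamma\lk(\gamma,\ell),\qquad
\N^3(M)=\sum_\gamma\max\Big\{\turn(\gamma),\,\max_\ell\lk(\gamma,\ell)\Big\}.
\]
\end{theoremx}

This explains why $\Nsb$ fails to be positive.
A spread that shows $h$ holes when viewed along the diagonal has one rim-curve of turning number $1$ and $h$ rim-curves of turning number $-1$ (Proposition~\ref{prop:spread}).
Its signed barcode count is $1-h$, whereas $\N^3$ gives weight zero to the holes.

\subsection{Discussion}

\subsubsection{Earlier work}
The implication (1)$\Rightarrow$(2) of Theorem~\ref{thm:posets} follows the strategy of \cite{BOST}, where $\Nsb(\kk_I)$ is identified with the Euler characteristic of $I$ when $P$ is a lattice.
The combinatorial input is the theorem of Kelly and Rival \cite{KR} on dismantlable lattices.
The connection between crowns and the simple connectedness of convex subposets is due to Dr\"axler \cite{Dr}.
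Escolar and Kim \cite{EK} showed that the generalized persistence diagram and the interval Euler characteristic are incomparable invariants, which by itself says nothing about their total multiplicities.
Thin indecomposables that are not spread representations are discussed in \cite{ABENY}.

The rim generalizes two constructions of \cite{BOST}.
For $n=2$, it consists of the top-left and bottom-right corners.
For a two-parameter representation placed in $\Z^3$, it encodes the boundary $\partial M$.
Thus Theorem~\ref{thm:curves} extends the decomposition of the boundary into bands, and our way of excluding strings is adapted from that proof.

The spaces that make up the rim are homology groups of the periodic complexes associated to matrix factorizations of $x_1\cdots x_n$, in the sense of Eisenbud \cite{Ei}.
The Cohen--Macaulay modules over the singularity $x_1x_2x_3=0$ were classified by Burban and Drozd \cite{BD}, and are related to curves on a pair of pants by mirror symmetry \cite{AAEKO,CJKR}.
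This suggested looking for curves in three parameters, but we use none of these results.

\subsubsection{Limitations}
The rim and its linking numbers are canonical, but the weights defining $\N^n$ are a choice, and we do not claim that Theorem~\ref{thm:count} characterizes $\N^n$.
For $n\geq4$, classifying the summands of rims is a wild problem (Section~\ref{sec:wild}), so the classification in Theorem~\ref{thm:curves} stops at three parameters.
On grids of size $2\times2\times m$, we show that $\Ngpd$ and $\Nint$ are not strictly positive, but we do not address whether they can be negative.

\subsection{Structure of the paper}
Section~\ref{sec:background} fixes notation.
Section~\ref{sec:posets} proves Theorem~\ref{thm:posets} and Corollary~\ref{cor:grids}.
Section~\ref{sec:rim} develops the rim and its linking numbers, Section~\ref{sec:curves} treats three parameters, and Section~\ref{sec:spread} computes the rim of a spread.
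Section~\ref{sec:ncount} proves Theorems~\ref{thm:count} and~\ref{thm:curves}, and Section~\ref{sec:examples} contains examples.

\section{Background and notation}\label{sec:background}

We fix an arbitrary field $\kk$. All representations have finite total dimension, so the Krull--Schmidt theorem applies to them.

\subsection{Grids}
Let $[n]=\{1,\dots,n\}$.
For $S\subseteq[n]$, let $S^c=[n]\setminus S$, $e_S=\sum_{i\in S}e_i$, and $x_S=\prod_{i\in S}x_i$, and let $\one=e_{[n]}$.
We abbreviate $\{i\}$ and $\{i,j\}$ to $i$ and $ij$.
Representations of a convex subset of a poset are extended by zero.
In a grid, $\mu(p,p+e_S)=(-1)^{|S|}$, and all other values of $\mu$ vanish, so
\begin{equation}\label{eq:grid}
\N^\mu(M)=\sum_{S\subseteq[n]}(-1)^{|S|}\dim x_SM .
\end{equation}
By Proposition~\ref{prop:mobius} below, this is $\Nsb(M)$, computed in any finite grid containing the support of $M$.

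A \emph{lattice path} is a bi-infinite sequence in $\Z^n$ all of whose steps belong to $\{e_1,\dots,e_n\}$.
The number of bars of a one-parameter representation equals $\dim\ker x_1$.
It does not increase on passing to a subrepresentation, to a quotient, or to the restriction to a subchain.

\subsection{Local systems}
Let $I$ be a finite convex subset of a poset.
We write $\kk_I$ for its indicator representation, $\Delta(I)$ for its order complex, and $\chi(I)$ for the Euler characteristic of $\Delta(I)$.
Topological terms applied to $I$ refer to $\Delta(I)$.
By Hall's theorem, $\mu(a,b)$ is the sum of $(-1)^m$ over all chains $a=c_0<\dots<c_m=b$. Hence
\begin{equation}\label{eq:hall}
\sum_{a\leq b\text{ in }I}\mu(a,b)=\chi(I).
\end{equation}

A \emph{local system} of rank $d$ on $I$ is a representation of $I$ by $d$-dimensional spaces and isomorphisms.
If $I$ is a spread, local systems correspond to representations of $\pi_1(\Delta(I))$, and their limits and colimits are the invariants and the coinvariants.
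In particular, a local system on a contractible spread $I$ is isomorphic to $\kk_I^d$.

\subsection{Counts from additive invariants}\label{sec:counts}
We recall the following from \cite[Section~3]{BOST}.
Let $\alpha$ be an additive invariant on $\rep(P)$ with values in an abelian group.
A set of representations $\mathcal B$ is a \emph{basis} for $\alpha$ if every $\alpha(M)$ is uniquely an integer combination of the $\alpha(X)$, $X\in\mathcal B$.
The sum of the coefficients, $\N^{(\alpha,\mathcal B)}$, is the only count that is determined by $\alpha$ and equals one on $\mathcal B$.

For a spread $J$, let $\Rk_J(M)=\rk(\lim M|_J\to\colim M|_J)$.
A \emph{segment} is a set $\{c:a\leq c\leq b\}$ with $a\le b$.
A \emph{hook} is a principal upset ${\uparrow}a$, or a set ${\uparrow}a\setminus{\uparrow}b$ with $a<b$.
\begin{itemize}
\item The counts $\Nsb$ and $\Ngpd$ come from the invariant $(\Rk_J)_J$, with $J$ ranging over segments and over spreads, respectively.
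\item The counts $\Nhook$ and $\Nint$ come from the invariant $(\dim\Hom(\kk_J,-))_J$, with $J$ ranging over hooks and over spreads, respectively.
\end{itemize}
In each case the invariant determines the rank invariant, and the representations $\kk_J$, with $J$ in the same range, form a basis.
The square matrix of values of the invariant on its basis is therefore invertible over $\mathbb Q$.
It follows that $\Ngpd$ (resp.\ $\Nint$) is the unique rational linear combination of the functions $\Rk_J$ (resp.\ $\dim\Hom(\kk_J,-)$), $J$ a spread, that equals one on all spread representations.

\section{Counts on finite posets}\label{sec:posets}

In this section, $P$ is a finite poset.

\begin{proposition}\label{prop:mobius}
If $L$ is a local system of rank $d$ on a spread $I$, then $\N^\mu(L)=d\,\chi(I)$.
Moreover, $\Nsb=\Nhook=\N^\mu$.
\end{proposition}
\begin{proof}
The first claim is \eqref{eq:hall}.
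Segments and hooks have a minimum, so they are contractible and $\N^\mu$ equals one on them.
Since $\N^\mu$ is determined by the rank invariant, the second claim follows from Section~\ref{sec:counts}.
\end{proof}

\subsection{Crown-free posets}
An element is \emph{doubly irreducible} if it has at most one lower cover and at most one upper cover.
We call a poset \emph{peelable} if its elements can be removed one at a time, each being doubly irreducible in the poset that remains when it is removed.
Peelable lattices are known as dismantlable lattices.

\begin{theorem}[Kelly--Rival \cite{KR}]\label{thm:KR}
A finite lattice is dismantlable if and only if it contains no $m$-crown with $m\geq3$.
\end{theorem}

\begin{lemma}\label{lem:hull}
The convex hull $K$ of a crown is homotopy equivalent to a circle.
\end{lemma}
\begin{proof}
The minimal and maximal elements of $K$ are the $a_i$ and the $b_i$.
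Let $K_i=K\cap{\uparrow}a_i$. The complexes $\Delta(K_i)$ are cones, and they cover $\Delta(K)$.
If $m\geq3$, then $K_i\cap K_{i+1}$ has maximum $b_i$, and all other intersections of two or more of the $K_i$ are empty.
The nerve is thus an $m$-cycle, and the nerve lemma \cite[Theorem~10.6]{Bj} applies.
If $m=2$, every element of $K_1\cap K_2$ lies below exactly one of $b_1,b_2$.
So $\Delta(K)$ is a union of two cones whose intersection is a disjoint union of two cones.
\end{proof}

\begin{lemma}\label{lem:crownfree}
The following are equivalent: \textup{(a)} $P$ is crown-free; \textup{(b)} $P$ is peelable; \textup{(c)} every spread of $P$ is contractible.
\end{lemma}
\begin{proof}
The cover relations of a convex subset are cover relations of the ambient poset.
By induction, a convex subset of a peelable poset is peelable.

Assume (a), and let $\hat P$ be obtained by adjoining a new minimum and a new maximum.
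Two elements with two distinct minimal upper bounds would give a $2$-crown in $P$, so $\hat P$ is a lattice.
A crown of $\hat P$ would lie in $P$.
By Theorem~\ref{thm:KR}, $\hat P$ is peelable, and hence so is $P$.

Assume (b), and let $I$ be a spread with at least two elements.
The first element removed when peeling $I$ has a unique lower cover or a unique upper cover, so its link in $\Delta(I)$ is a cone.
Removing it preserves the homotopy type, and leaves a connected peelable poset. Induction gives (c).
Finally, (c) implies (a) by Lemma~\ref{lem:hull}.
\end{proof}

\begin{proposition}\label{prop:positive}
If $P$ is crown-free and $C\subseteq P$ is a chain, then $\N^\mu(M)\geq\N^1(M|_C)$ for all $M\in\rep(P)$.
\end{proposition}
\begin{proof}
We use induction on $|P|$, and we may assume that $C$ is maximal.
Let $c$ be the first element removed when peeling $P$, with lower and upper covers $c^-$ and $c^+$. Terms involving a missing cover are omitted below.
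Write $r(a,b)=\rk(M_a\to M_b)$.
By Hall's theorem, $\N^\mu(M)$ is the sum of $(-1)^mr(c_0,c_m)$ over all chains $c_0<\dots<c_m$.
The chains that avoid $c$ contribute the M\"obius count of $M|_{P\setminus c}$ on the poset $P\setminus c$.
Those that contain $c$ contribute
\[
\delta=\sum_{a\leq c\leq b}\mu(a,c)\mu(c,b)\,r(a,b)=\dim M_c-r(c^-,c)-r(c,c^+)+r(c^-,c^+),
\]
and $\delta\geq0$ by Sylvester's rank inequality.
If $c\notin C$, the inductive hypothesis concludes the proof.
If $c\in C$, then, by maximality, $c$ has the same covers in $C$ as in $P$.
The same computation on $C$ gives $\N^1(M|_C)=\N^1(M|_{C\setminus c})+\delta$, and the inductive hypothesis applies again.
\end{proof}

\subsection{Counts of local systems}

\begin{lemma}\label{lem:local}
Let $I\subseteq P$ be a spread such that $I\cap{\uparrow}a$ is crown-free for all $a\in I$.
Let $\mathcal S$ be the set of spreads $J\subseteq I$ that contain a crown, and let $\mathcal U\subseteq\mathcal S$ consist of those that are upsets of $I$.
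There are numbers $u_J$ and $v_J$ such that, for every $d$ and every local system $L$ of rank $d$ on $I$,
\[
\Ngpd(L)=d\,\chi(I)+\sum_{J\in\mathcal S}u_J\Rk_J(L),\qquad
\Nint(L)=d\,\chi(I)+\sum_{J\in\mathcal U}v_J\dim\lim L|_J .
\]
\end{lemma}
\begin{proof}
We first reduce to $P=I$.
Let $M$ be supported on $I$, and let $J$ be a spread of $P$.
Then $\Rk_J(M)=0$ unless $J\subseteq I$.
Also, $\Hom(\kk_J,M)=\Hom(\kk_{J^\circ},M)$, where $J^\circ$ consists of the elements of $J$ that are not greater than or equal to any element of $J\setminus I$.
The set $J^\circ\subseteq I$ is convex, so $\kk_{J^\circ}$ is a direct sum of spread representations of $I$.
By the uniqueness statement at the end of Section~\ref{sec:counts}, the counts $\Ngpd$ and $\Nint$ of $P$ restrict to those of $I$.
So we assume $P=I$.

\smallskip\noindent\emph{The case of $\Ngpd$.}
Write $\Ngpd=\sum_Ju_J\Rk_J$.
Evaluating on $\kk_K$ gives $\sum_{J\subseteq K}u_J=1$ for every spread $K$.
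Spreads contained in a crown-free spread are crown-free, so the equations with $K$ crown-free determine $u_J$ for all crown-free $J$.
Such $K$ have $\chi(K)=1$, by Lemma~\ref{lem:crownfree}.
By \eqref{eq:hall}, the solution is $u_J=\mu(a,b)$ if $J$ is the segment from $a$ to $b$, and $u_J=0$ for every other crown-free $J$.
All segments are crown-free by hypothesis, so the crown-free spreads contribute $d\,\chi(I)$ to $\Ngpd(L)$.

\smallskip\noindent\emph{The case of $\Nint$.}
Write $\Nint=\sum_Jv_J\dim\Hom(\kk_J,-)$.
Suppose that all structure morphisms of $M$ are injective.
Then a morphism $\kk_J\to M$ that vanishes at one point of $J$ vanishes everywhere, as $J$ is connected.
It must vanish at any point of $J$ lying below a point outside $J$.
Thus $\Hom(\kk_J,M)=0$ unless $J$ is an upset, in which case $\Hom(\kk_J,M)=\lim M|_J$.

Taking $M=\kk_K$ with $K$ a connected upset, we get $\sum_{J}v_J=1$, where $J$ ranges over the connected upsets contained in $K$.
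As before, these equations determine $v_J$ for crown-free connected upsets $J$.
By \eqref{eq:hall}, the solution is $v_J=\sum_{b\geq a}\mu(a,b)$ if $J={\uparrow}a$, and $v_J=0$ if $J$ is not principal.
Taking $M=L$, we see that the crown-free upsets contribute $d\,\chi(I)$ to $\Nint(L)$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:posets} and Corollary~\ref{cor:grids}}

\begin{proof}[Proof of Theorem~\ref{thm:posets}]
The first claim is Proposition~\ref{prop:mobius}.

Assume (1).
Every spread is contractible, so $\N^\mu$ equals one on every spread representation.
By Section~\ref{sec:counts} this gives (2), and hence (3).
Proposition~\ref{prop:positive} gives the inequality for chains, and hence (4).
Suppose that $\N^\mu(M)=1$. Then $M$ is indecomposable, by positivity, and it has at most one bar on each chain.
So $M$ is a local system of rank one on a connected convex set $I$.
Since $I$ is contractible, $M\cong\kk_I$.

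Now assume that (1) fails, and let $I$ be minimal among the spreads that contain a crown.
Then $I$ is the convex hull of a crown, so $\Delta(I)\simeq S^1$ by Lemma~\ref{lem:hull}.
In particular, $I$ has no minimum, and Lemma~\ref{lem:local} applies with $\mathcal S=\mathcal U=\{I\}$ and $\chi(I)=0$.
Taking $L=\kk_I$ shows that $u_I=v_I=1$.
Let $L_\T$ be the local system on $I$ whose monodromy is the invertible matrix $\T$. Then
\begin{equation}\label{eq:circle}
\begin{gathered}
\Nsb(L_\T)=0,\qquad \Nint(L_\T)=\dim\ker(\T-1),\\
\Ngpd(L_\T)=\rk\big(\ker(\T-1)\to\coker(\T-1)\big).
\end{gathered}
\end{equation}
The triple $(\Nsb,\Ngpd,\Nint)$ therefore takes the values $(0,1,1)$, $(0,0,1)$, and $(0,0,0)$ for
\[
\T=(1),\qquad \T=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad \T=\begin{pmatrix}0&-1\\1&1\end{pmatrix},
\]
respectively. In the last case we use that $\det(\T-1)=1$ in every field.
So (3) and (4) fail.
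\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:grids}]
The elements of $\{0,1\}^3$ other than the minimum and the maximum form a $3$-crown.
The first claim thus follows from the preceding proof.

Suppose that $\G$ is not of size $2\times2\times m$.
Then it contains a convex copy of $\{0,1\}^4$ or of $\{0,1,2\}^2\times\{0,1\}$.
Let $I$ be the set of elements of this copy with coordinate sum $2$ or $3$.
Then $I$ is convex, and $\Delta(I)$ is a connected graph with $10$ vertices and with $12$ or $11$ edges, respectively. So $\chi(I)<0$.

Let $\T$ be the companion matrix of $1+t\prod_{0<r<2^{12}}(t^r-1)$, and let $d$ be its size.
Then $\T$ is invertible, and so is $\T^r-1$ for $0<|r|<2^{12}$.
Number the edges of $\Delta(I)$ starting from $0$, and let $L$ be the local system that assigns $\T^{2^s}$ to edge number $s$.
The monodromy along a simple cycle is $\T^r$, where $r$ is a non-empty signed sum of distinct powers of two, so that $0<|r|<2^{12}$.
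Hence $\lim L|_J=0$ for every spread $J\subseteq I$ containing a crown.
The principal upsets of $I$ are stars, so Lemma~\ref{lem:local} and Proposition~\ref{prop:mobius} give
\[
\Nsb(L)=\Ngpd(L)=\Nint(L)=d\,\chi(I)<0 .
\]

Finally, a representation of a $2\times2\times m$ grid is a commutative square of one-parameter representations.
By \eqref{eq:grid}, its count $\Nsb$ is the sum of $\N^1$ over the four vertices, minus the sum of $\N^1$ over the images of the four sides, plus $\N^1$ of the image of the diagonal.
Going around the square, match each side with one of its endpoints.
The image of the side is a subrepresentation or a quotient of that endpoint, so $\Nsb\geq0$.
\end{proof}

\section{The rim}\label{sec:rim}

\subsection{Births and deaths have the same rim}
Every point of $\Z^n$ is uniquely of the form $2p+e_S$.
We denote this point by $(p,S)$, and the value of a representation $Z$ there by $Z_{p,S}$.
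A step $e_j$ leads from $(p,S)$ to $(p,S\cup j)$ if $j\notin S$, and to $(p+e_j,S\setminus j)$ if $j\in S$.

If $q=(p,S)$, then $\lfloor(q+\one)/2\rfloor=p+e_S$ and $\lfloor(q-\one)/2\rfloor=p-e_{S^c}$. Therefore
\begin{equation}\label{eq:rim}
(\rho M)_{p,S}=\im\big((\ker x_S)_p\to(M/x_{S^c}M)_p\big).
\end{equation}
The structure morphisms along the two kinds of steps are induced by the identity and by $x_j$, respectively.
The space \eqref{eq:rim} is zero for $S=\emptyset$ and for $S=[n]$.
The construction $\rho$ is an additive functor.

\begin{proposition}\label{prop:birthdeath}
The morphisms $\Dth M\to M\to\Bth M$ induce isomorphisms $\rho\Dth M\cong\rho M\cong\rho\Bth M$.
\end{proposition}
\begin{proof}
The kernel of $x_S$ is the same in $\Dth M$ as in $M$, and $\ker x_S\cap x_{S^c}M=x_{S^c}\Dth M$.
This gives the first isomorphism.
The cokernel of $x_{S^c}$ is the same for $\Bth M$ as for $M$.
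The class of $z\in M$ in $\Bth M$ is killed by $x_S$ exactly when $x_Sz\in x_Sx_{S^c}M$, that is, when $z\in\ker x_S+x_{S^c}M$.
This gives the second.
\end{proof}

\subsection{Partial rims}
A \emph{partial rim} is a representation isomorphic to a direct summand of some $\rho M$.
A \emph{rim component} is an indecomposable partial rim.
For $Z\in\rep_0(\Z^n)$ and disjoint non-empty sets $S,T\subseteq[n]$, let
\[
\Phi_{T,S}(p)=\im\big(Z_{p,S}\to Z_{p,T^c}\big),\qquad c_{T,S}(p)=\dim\Phi_{T,S}(p).
\]
If $Z=\rho M$, then $\Phi_{T,S}(p)$ is the image of $(\ker x_S)_p$ in $(M/x_TM)_p$.
Let $\kappa_S(p)=\dim(\ker x_S)_p$. Since $x_T$ maps $\ker x_{S\cup T}$ onto $\ker x_S\cap x_TM$, we have in this case
\begin{equation}\label{eq:c}
c_{T,S}(p)=\kappa_S(p)+\kappa_T(p-e_T)-\kappa_{S\cup T}(p-e_T).
\end{equation}

\begin{lemma}\label{lem:exact}
Let $Z$ be a partial rim, and let $i,j,k\in[n]$ be distinct.
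The structure morphisms of $Z$ induce an exact sequence
\[
0\to\Phi_{i,j}(p)\to\Phi_{i,jk}(p)\to\Phi_{ij,k}(p+e_j)\to\Phi_{j,k}(p+e_j)\to0 .
\]
\end{lemma}
\begin{proof}
Each term is the image of a structure morphism $Z_q\to Z_{q'}$, and both $q$ and $q'$ weakly increase from left to right.
So the sequence is defined for all $Z\in\rep_0(\Z^n)$ and respects direct sums.
We may thus assume $Z=\rho M$.
The three maps are then induced by the identity, by $x_j$, and by the identity.
The first is injective, the last is surjective, and consecutive composites vanish.
If $z\in\ker x_jx_k$ and $x_jz=x_ix_jw$, then $z$ is congruent modulo $x_iM$ to $z-x_iw\in\ker x_j$.
If $z\in\ker x_k$ and $z=x_jw$, then $w\in\ker x_jx_k$.
This proves exactness at the two middle terms.
\end{proof}

\subsection{Linking numbers}
We now distribute the number of bars of a slice among the components of the rim.

\begin{proposition}\label{prop:link}
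Let $n\geq3$, and let $Z$ be a partial rim.
There is a finitely supported, integer-valued function $\eta$ on the unit edges of $\Z^n$ such that, writing $\eta_i(a)$ for its value on the edge from $a$ to $a+e_i$,
\begin{equation}\label{eq:flip}
\eta_i(a)+\eta_j(a+e_i)-\eta_j(a)-\eta_i(a+e_j)=c_{i,j}(a+e_i)-c_{j,i}(a+e_j)
\end{equation}
for all $a$ and all $i\neq j$.
The sum $\lk(Z,\ell)$ of $\eta$ along a lattice path $\ell$ does not depend on the choice of $\eta$.
It is additive in $Z$, and
\[
\lk(\rho M,\ell)=\N^1(M|_\ell).
\]
\end{proposition}
\begin{proof}
The right-hand side of \eqref{eq:flip} defines a finitely supported $2$-cochain $\omega$ on the standard cubical decomposition of $\R^n$, and \eqref{eq:flip} says that $d\eta=\omega$.
The value of $d\omega$ on a $3$-cube with minimum $a$ is
\[
\sum\operatorname{sgn}(i,j,k)\,\big(c_{j,k}(a+e_i+e_j)-c_{i,j}(a+e_i)\big),
\]
where the sum is over the six orderings $(i,j,k)$ of the directions of the cube.
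By Lemma~\ref{lem:exact}, the term in parentheses equals $c_{ij,k}(a+e_i+e_j)-c_{i,jk}(a+e_i)$.
The first of these two numbers is symmetric in $i,j$, and the second in $j,k$, so $d\omega=0$.

Finitely supported cochains compute $H_c^*(\R^n;\Z)$, which vanishes in degrees $1$ and $2$ because $n\geq3$.
So $\eta$ exists, and it is unique up to the coboundary of a finitely supported function on $\Z^n$.
Such a coboundary sums to zero along $\ell$.
Additivity follows, since $\omega$ is additive in $Z$.
If $Z=\rho M$, then \eqref{eq:c} shows that we can take $\eta_i(a)=\kappa_i(a)$.
The sum of these numbers along $\ell$ is $\N^1(M|_\ell)$.
\end{proof}

We call $\lk(Z,\ell)$ the \emph{linking number}, and we set
\[
\lambda(Z)=\max_\ell\lk(Z,\ell).
\]
As $\eta$ is finitely supported, $\lambda(Z)$ is a non-negative integer. Clearly $\lambda(Z_1\oplus Z_2)\leq\lambda(Z_1)+\lambda(Z_2)$.

\section{Rim-curves in three parameters}\label{sec:curves}

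Let $n=3$, and let $X\subseteq\Z^3$ be the set of points $(p,S)$ with $|S|\in\{1,2\}$.
Every partial rim is supported on $X$.
The unit steps make $X$ into a quiver, whose arrows are
\begin{equation}\label{eq:arrows}
(p,j)\longrightarrow(p,jk)\qquad\text{and}\qquad(p,jk)\longrightarrow(p+e_j,k),
\end{equation}
for $p\in\Z^3$ and $(i,j,k)$ a permutation of $(1,2,3)$.
We call the first arrow \emph{convex} and the second \emph{concave}, and we give both the sign of the permutation.
Each vertex has one incoming and one outgoing arrow of each sign.
A path of length two changes direction in $\Z^3$ exactly when its two arrows have the same sign.

Each unit square of $\Z^3$ has exactly one vertex outside $X$.
So the representations of $\Z^3$ supported on $X$ are the representations of this quiver in which any two consecutive arrows of the same sign compose to zero.
These relations define a string algebra.
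Its words are the \emph{alternating walks}: walks that may follow arrows in either direction, and in which consecutive arrows have opposite signs.

By \cite{BR,CB}, every finite dimensional indecomposable over a string algebra is a string or a band.
A \emph{string} has one basis vector for each position in a finite alternating walk, and the arrows of the walk map basis vectors to basis vectors.
A \emph{band} $\kk_{(\gamma,\T)}$ is given by a closed alternating walk $\gamma$ that is not a proper power, and by an indecomposable invertible $d\times d$ matrix $\T$.
It has one copy of $\kk^d$ for each position in $\gamma$, and the arrows of $\gamma$ act by isomorphisms with monodromy $\T$.
In both cases, all other actions of arrows are zero.

\begin{proposition}\label{prop:bands}
For $n=3$, every rim component $Z$ is a band.
\end{proposition}
\begin{proof}
Here $\Phi_{i,jk}(p)=Z_{p,jk}$ and $\Phi_{ij,k}(p)=Z_{p,k}$.
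So Lemma~\ref{lem:exact} says that
\begin{equation}\label{eq:exact3}
Z_{p,j}\to Z_{p,jk}\to Z_{p+e_j,k}\to Z_{p+e_j,ki}
\end{equation}
is exact at the two middle terms.
That is, at each vertex and for each sign, the image of the incoming arrow is the kernel of the outgoing arrow.
A basis vector at an end of a string is incident to at most one arrow of the walk.
For one of the two signs, it is therefore in the kernel but not in the image.
So $Z$ is not a string.
\end{proof}

We orient $\gamma$ so that it leaves the vertices with $|S|=1$ along positive arrows, and hence the vertices with $|S|=2$ along negative arrows.
The map $(p,S)\mapsto S$ sends $\gamma$ to a closed walk in the hexagon with cyclically ordered vertices
\[
1,\ 12,\ 2,\ 23,\ 3,\ 31 .
\]

\begin{definition}
The \emph{turning number} $\turn(\gamma)$ is the winding number of this walk around the hexagon.
If $Z\cong\kk_{(\gamma,\T)}$ is a rim component with $\T$ of size $d$, we set $\tau(Z)=d\turn(\gamma)$ and $\lk(\gamma,\ell)=\lk(Z,\ell)/d$.
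We extend $\tau$ additively to partial rims.
\end{definition}

The rank of an arrow in $\kk_{(\gamma,\T)}$ is $d$ times the number of its occurrences in $\gamma$.
Since the numbers $c_{i,j}(p)$ are ranks of arrows, $\lk(\gamma,\ell)$ is an integer that does not depend on $\T$.

\begin{proposition}\label{prop:turn}
The number $6\turn(\gamma)$ is the number of convex steps of $\gamma$ minus the number of concave steps.
For every partial rim $Z$ and any $j\neq k$, we have
\begin{equation}\label{eq:tau}
\tau(Z)=\sum_p\Big(\rk(Z_{p,j}\to Z_{p,jk})-\rk(Z_{p,jk}\to Z_{p+e_k,j})\Big).
\end{equation}
Moreover, $\tau(\rho M)=\Nsb(M)$.
\end{proposition}
\begin{proof}
Positive arrows point forward in the hexagon, and negative arrows point backward.
At a vertex with $|S|=1$, the walk $\gamma$ either follows the outgoing positive arrow, which is convex, or runs against the incoming positive arrow, which is concave.
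At a vertex with $|S|=2$, it either follows the outgoing negative arrow, which is concave, or runs against the incoming negative arrow, which is convex.
In all cases, convex steps move forward and concave steps move backward.
This proves the first claim. Counting only the steps over the side $\{j,jk\}$ of the hexagon gives \eqref{eq:tau}.

Let $Z=\rho M$, let $i$ be the third index, and let $\kappa_S=\dim\ker x_S$.
The first rank in \eqref{eq:tau} is $c_{i,j}(p)$.
By \eqref{eq:exact3}, with $j$ and $k$ exchanged, the second is $c_{i,jk}(p)-c_{i,k}(p)$.
By \eqref{eq:c},
\[
\tau(\rho M)=(\kappa_i+\kappa_j-\kappa_{ij})-(\kappa_i+\kappa_{jk}-\kappa_{ijk})+(\kappa_i+\kappa_k-\kappa_{ik})=-\sum_{S}(-1)^{|S|}\kappa_S .
\]
Since $\kappa_S=\dim M-\dim x_SM$, this equals \eqref{eq:grid}.
\end{proof}

\section{The rim of a spread}\label{sec:spread}

Let $n\geq3$, let $\Lambda=\Z^n/\Z\one$, and write $[p]$ for the class of $p$.
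The images of the chains $p<p+e_{S_1}<\dots<p+e_{S_m}$, with $S_m\neq[n]$, are the simplices of the standard (Freudenthal) triangulation of $\R^n/\R\one\cong\R^{n-1}$.
We regard $\Lambda$ as a graph by means of this triangulation.
The neighbors of $[p]$ are the $[p+e_S]$ with $\emptyset\neq S\subsetneq[n]$, and two of them form a triangle with $[p]$ exactly when the corresponding sets are nested.

Let $L$ be a local system of rank one on a finite convex set $I\subseteq\Z^n$, and let $\Omega\subseteq\Lambda$ be the image of $I$.
Being a subquotient of $L'$, the rim $\rho L$ is a local system of rank one on a convex set.
Its indecomposable summands are thus its restrictions to the connected components of its support.
By \eqref{eq:rim}, the point $(p,S)$ is in the support exactly when $p\in I$, $p+e_S\notin I$, and $p-e_{S^c}\notin I$.
Every point of the class $[p+e_S]$ is $\geq p+e_S$ or $\leq p-e_{S^c}$. So, by convexity,
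\begin{equation}\label{eq:support}
\operatorname{supp}\rho L=\{(p,S):p\in I,\ [p+e_S]\notin\Omega\}.
\end{equation}
For such a point, $p\pm\one\notin I$, so $p$ is the only point of $I$ in its class.
The support is therefore in bijection with the set of edges of $\Lambda$ that have their \emph{tail} $[p]$ in $\Omega$ and their \emph{head} $[p+e_S]$ outside $\Omega$.

The graph $\Lambda\setminus\Omega$ has exactly one infinite component, $H_\infty$. We call its other components \emph{holes}.
For a component $H$, let $Z_H$ be the restriction of $\rho L$ to the points with head in $H$.

\begin{proposition}\label{prop:spread}
Let $L$ be a twisted spread representation with support $I$.
\begin{enumerate}
\item The indecomposable summands of $\rho L$ are the representations $Z_H$.
\item We have $\lambda(Z_{H_\infty})=1$, and $\lambda(Z_H)=0$ for every hole $H$.
\item If $n=3$, then $\tau(Z_{H_\infty})=1$, and $\tau(Z_H)=-1$ for every hole $H$.
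\end{enumerate}
\end{proposition}
\begin{proof}
(1) A unit step in the support either fixes the head or moves it to a neighbor, so $\rho L=\bigoplus_HZ_H$.
We must show that the support of $Z_H$ is connected.
It corresponds to the set $E_H$ of all edges between $H$ and $\Lambda\setminus H$.

We claim that two edges of $E_H$ in a common triangle correspond to comparable points.
If they have the same tail, the points are $(p,S)$ and $(p,T)$ with $S$ and $T$ nested.
Suppose that they have the same head.
Exchanging them if necessary, we can write the points as $(p,S)$ and $(p',S\setminus T)$, with $[p']=[p+e_T]$ and $\emptyset\neq T\subsetneq S$.
Every point of the class $[p+e_T]$ other than $p+e_T$ is $\geq p+e_S$ or $\leq p-e_{S^c}$, and so lies outside $I$.
Hence $p'=p+e_T$, and the two points differ by $e_T$. This proves the claim.

We conclude with a standard argument on the connectivity of boundaries; cf.~\cite{Ti}.
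Let $E\subseteq E_H$ correspond to a connected component of the support.
Each triangle has zero or two edges in $E_H$, and hence, by the claim, zero or two edges in $E$.
So $E$ is a cocycle modulo $2$ on $\R^{n-1}$, and thus the coboundary of a function $f\colon\Lambda\to\Z/2\Z$.
The graph $H$ is connected. So is $\Lambda\setminus H$, because $\Omega$ is connected and is adjacent to every component of its complement.
Therefore $f$ is constant on $H$ and on $\Lambda\setminus H$, and $E=E_H$.

\smallskip
(2) Linking numbers depend only on ranks of structure morphisms, so we may assume $L=\kk_I$.
Let $U$ be the upset generated by $I$, and let $\Sigma=U\setminus(U+\one)$.
Then $I$ and $\Sigma$ are downsets of $U$, and $\Sigma$ contains exactly one point of each class, namely the lowest one that lies in $U$.
For a union of holes $F$, let
\[
J_F=\{p\in\Sigma:[p]\in\Omega\cup F\}.
\]
Note that $J_\emptyset=I\cap\Sigma$.
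The finite set $J_F$ is a downset of $U$, and so it is convex.
Indeed, let $p\in J_F$ and $p-e_j\in U$. If $[p]\in\Omega$, then $p-e_j\in I\cap\Sigma$. If $[p]\in F$, then $p-e_j\in\Sigma$, and its class is a neighbor of $[p]$, which lies in $\Omega\cup F$.

Applying \eqref{eq:support} to $I$ and to $J_F$, we obtain
\[
\rho\,\kk_{J_F}\cong\bigoplus_{H\not\subseteq F}Z_H .
\]
By Proposition~\ref{prop:link}, the linking number of this representation with $\ell$ is $1$ if $\ell$ meets $J_F$, and is $0$ otherwise.
Taking for $F$ the union of all holes gives $\lambda(Z_{H_\infty})=1$.
If $H$ is a hole, then $J_\emptyset\subseteq J_H$, so
\[
\lk(Z_H,\ell)=\lk(\rho\,\kk_{J_\emptyset},\ell)-\lk(\rho\,\kk_{J_H},\ell)\leq0 .
\]

\smallskip
(3) Realize the vertices of $\Lambda$ as the cells of the regular hexagonal tiling dual to the triangulation.
By (1), the sides dual to the edges in $E_H$ form a simple closed polygon, which separates $H$ from its complement.
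Its corners correspond to the arrows in the support of $Z_H$, each of which occurs once in the band $Z_H$.
A convex arrow joins two edges with the same tail, and gives an angle of $2\pi/3$ on the side of $\Omega$.
A concave arrow joins two edges with the same head, and gives an angle of $4\pi/3$.
The exterior angles of a simple polygon add up to $2\pi$.
So the number of convex arrows minus the number of concave arrows is $6$ if $\Omega$ lies inside the polygon, and is $-6$ otherwise.
The first case occurs exactly when $H=H_\infty$. Now apply Proposition~\ref{prop:turn}.
\end{proof}

\section{The $n$-parameter count}\label{sec:ncount}

\subsection{Flat components}
To compare different numbers of parameters, we take sections.
The \emph{section} of $Z\in\rep_0(\Z^n)$ in direction $k$ at level $h$ is
\[
\overline Z=\im\big(Z|_{\{q_k=2h\}}\to Z|_{\{q_k=2h+1\}}\big)\in\rep_0(\Z^{n-1}).
\]
By \eqref{eq:rim}, the section of $\rho M$ is the rim of the restriction of $M$ to the hyperplane $\{p_k=h\}$.
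Hence sections of partial rims are partial rims.
For $i,j\neq k$ and $p$ in this hyperplane, $Z$ and $\overline Z$ have the same numbers $c_{i,j}(p)$.

We call $Z$ \emph{flat} if there are $k$ and $h$ such that $p_k=h$ for all $(p,S)$ in its support.
In that case, $\overline Z$ denotes the corresponding section.

\begin{lemma}\label{lem:flat}
Let $Z$ be a flat partial rim.
If $n=3$, then $\lambda(Z)\leq\tau(Z)=\frac12\dim\overline Z$.
If $n\geq4$, then $\lambda(Z)\leq\lambda(\overline Z)$.
\end{lemma}
\begin{proof}
We may assume $k=n$ and $h=0$, so that $c_{i,j}(b)=0$ unless $b_n=0$.
If $n=3$, the second rank in \eqref{eq:tau} vanishes for $k=3$.
Taking $j=1$ and $j=2$, we get
\[
\tau(Z)=\sum_bc_{2,1}(b)=\sum_bc_{1,2}(b),
\]
and these two sums add up to $\dim\overline Z$.

Choose $\eta$ for $Z$ as in Proposition~\ref{prop:link}. If $n\geq4$, choose also $\overline\eta$ for $\overline Z$.
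Choose $R$ such that the edges in their supports lie in the interiors of the boxes $[-R,R]^n$ and $[-R,R]^{n-1}$, respectively.
Let $\ell$ be a lattice path. We may assume that it meets the first box.
Its part in the box begins at a point with a coordinate equal to $-R$, and ends at a point with a coordinate equal to $R$.
We can therefore extend this part to a maximal chain of the box by adding edges on the boundary.
The sum of $\eta$ along this chain is $\lk(Z,\ell)$.

Suppose that we exchange two consecutive steps $e_i,e_j$ of a chain, replacing their middle vertex $b$ by $b'$.
By \eqref{eq:flip}, the sum of $\eta$ increases by $c_{j,i}(b')-c_{i,j}(b)$, which is non-negative if $b_n\neq0$.
Using only exchanges with $b_n\neq0$, we move the first $R$ steps in direction $n$ to the beginning of the chain, and the last $R$ to the end.
These steps now lie on the boundary of the box.
The others form a maximal chain $C$ of $[-R,R]^{n-1}\times\{0\}$, and the sum $\eta(C)$ satisfies $\eta(C)\geq\lk(Z,\ell)$.

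Next, sort the steps of $C$ by increasing direction, using exchanges of $e_i,e_j$ with $i>j$.
The sorted chain lies on the boundary of $[-R,R]^{n-1}$, so its sum is zero.
If $n\geq4$, each exchange changes the sums of $\eta$ and $\overline\eta$ by the same amount, so $\eta(C)=\overline\eta(C)\leq\lambda(\overline Z)$.
If $n=3$, each exchange lowers the sum by at most $c_{2,1}(b)$, and no vertex $b$ is removed twice.
So $\eta(C)\leq\sum_bc_{2,1}(b)=\tau(Z)$.
\end{proof}

\begin{lemma}\label{lem:notflat}
Let $n\geq3$, and let $L$ be a twisted spread representation with support $I$.
If some indecomposable summand of $\rho L$ is flat, then $I$ lies in a hyperplane $\{p_k=h\}$.
\end{lemma}
\begin{proof}
Suppose that $Z_H$ is flat in direction $k$ at level $h$, and let $g=\one-e_k$, so that $[g]=[-e_k]$.

Suppose first that $H$ is a hole.
Starting from a vertex of $H$, move in the directions $-e_k$ and $e_k$ until reaching vertices $[p]$ and $[p']$ of $\Omega$, with $p,p'\in I$.
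Then $(p,k)$ and $(p',k^c)$ are in the support of $Z_H$, so $p_k=p'_k$.
Hence $p'=p-mg$ for some $m\geq2$, and $p-g\in I$ by convexity.
This contradicts $[p-g]=[p+e_k]\in H$.

So $H=H_\infty$. Let $w\in I$.
Let $[p]$ and $[p']$, with $p,p'\in I$, be the first and last vertices of $\Omega$ in the sequence $([w+me_k])_{m\in\Z}$.
Then $(p,k^c)$ and $(p',k)$ are in the support of $Z_H$.
Thus $p_k=p'_k=h$, and neither $p-e_k$ nor $p'+e_k$ is in $I$.
With $t=w_k-h$, we have
\[
w=p-mg+t\one=p'+m'g+t\one
\]
for some $m,m'\geq0$.
If $t>0$, then $p'\leq p'+e_k\leq w$. If $t<0$, then $w\leq p-e_k\leq p$.
Both contradict convexity, so $w_k=h$.
\end{proof}

\subsection{Definition of the count}

\begin{definition}\label{def:count}
We define an additive function $\nu$ on partial rims by induction on $n\geq2$. For a rim component $Z$, let
\[
\nu(Z)=
\begin{cases}
\frac12\dim Z&\text{if }n=2,\\
\max\{\lambda(Z),\tau(Z)\}&\text{if }n=3,\\
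\lambda(Z)&\text{if $n\geq4$ and $Z$ is not flat},\\
\nu(\overline Z)&\text{if $n\geq4$ and $Z$ is flat}.
\end{cases}
\]
The \emph{$n$-parameter count} of $M\in\rep_0(\Z^n)$ is $\N^n(M)=\nu(\rho M)$.
\end{definition}

For $n=2$, this is the two-parameter count of \cite{BOST}.
Indeed, $\dim\rho M=\sum_pc_{1,2}(p)+\sum_pc_{2,1}(p)$, and by \eqref{eq:c} each sum equals $\dim\ker x_1+\dim\ker x_2-\dim\ker x_1x_2$.

\begin{lemma}\label{lem:nu}
Let $n\geq3$. The function $\nu$ is well defined and integer-valued.
It satisfies $\nu(Z)\geq\lambda(Z)$ for every partial rim, and $\nu(Z)=\nu(\overline Z)$ for every flat partial rim.
\end{lemma}
\begin{proof}
Since $\lambda$ is subadditive and sections are additive, it suffices to consider rim components.
For $n=3$, the claims follow from Lemma~\ref{lem:flat}.
Let $n\geq4$, and suppose that $Z$ is flat in two directions.
Each of the two sections is flat in the other direction, and the two iterated sections coincide, as both are the image of the same composite structure morphism.
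By induction, $\nu$ takes the same value on the two sections, so $\nu(Z)$ is well defined.
For flat $Z$, induction and Lemma~\ref{lem:flat} give $\nu(Z)=\nu(\overline Z)\geq\lambda(\overline Z)\geq\lambda(Z)$.
The remaining claims hold by definition.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:count} and~\ref{thm:curves}}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The function $\N^n$ is a count by Lemma~\ref{lem:nu}.
Rims, sections, and linking numbers are compatible with translations of $M$ and with permutations of coordinates. So is $\tau$, by \eqref{eq:tau}. This gives the invariance.

If $M$ is supported on a hyperplane $\{p_k=h\}$, then $\rho M$ is flat, and its section is the rim of $M$ in $n-1$ parameters.
So (1) follows from Lemma~\ref{lem:nu}.
Property (2) follows from Proposition~\ref{prop:birthdeath}.
For (3), we may replace $C$ by its finite part between the first and last points at which $M$ is non-zero.
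Then $C$ lies in a lattice path $\ell$, and
\[
\N^n(M)=\nu(\rho M)\geq\lambda(\rho M)\geq\lk(\rho M,\ell)=\N^1(M|_\ell)\geq\N^1(M|_C).
\]

For (4), suppose that $\N^n(M)=1$.
By (3), $M$ is indecomposable and has at most one bar on each chain, so it is a twisted spread representation.
Conversely, let $L$ be a twisted spread representation.
If $n=3$, Proposition~\ref{prop:spread} shows that $Z_{H_\infty}$ has weight $\max\{1,1\}=1$, and that every hole has weight $\max\{0,-1\}=0$.
Let $n\geq4$.
If $L$ is supported on a hyperplane $\{p_k=h\}$, we conclude by (1) and induction.
Otherwise, no component of $\rho L$ is flat, by Lemma~\ref{lem:notflat}.
Then $\N^n(L)=\sum_H\lambda(Z_H)=1$, again by Proposition~\ref{prop:spread}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
The decomposition follows from Proposition~\ref{prop:bands} and the Krull--Schmidt theorem.
It is the same for $M$, $\Bth M$, and $\Dth M$ by Proposition~\ref{prop:birthdeath}.
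The three formulas are Proposition~\ref{prop:turn}, Proposition~\ref{prop:link}, and Definition~\ref{def:count}, respectively.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The hexagon in the cube}
Let $I=\{0,1\}^3\setminus\{0,\one\}$.
Let $L$ have the space $\kk^2$ at each of these six points, the identity on five of the six arrows, and $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ on the last one.
By \eqref{eq:circle},
\[
\Nsb(L)=0,\qquad\Ngpd(L)=0,\qquad\Nint(L)=1 .
\]
The image of $I$ in $\Lambda$ is a ring of six hexagons around one hole.
The representation $L$ has an outer rim-curve, with twelve convex and six concave steps, and an inner one, with six concave steps.
Both have multiplicity two.
Their turning numbers cancel in $\Nsb(L)$, and $\N^3(L)=2$.

\subsection{Rim components are wild in four or more parameters}\label{sec:wild}
Let $n\geq4$, let $N\in\rep_0(\Z^{n-2})$ be indecomposable, and let $M$ be $N$ placed on $\Z^{n-2}\times\{(0,0)\}$.
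By \eqref{eq:rim}, the rim of $M$ is supported on the four layers $(q_{n-1},q_n)\in\{0,1\}^2$.
The two middle layers are copies of $N'$, the bottom layer is their common subrepresentation $\Dth(N')\neq0$, and the top layer is their common quotient $\Bth(N')$.

The representations $N'$ and $N$ have the same endomorphism ring.
So an idempotent endomorphism of $\rho M$ is $0$ or $1$ on each middle layer.
The two values agree on $\Dth(N')$, and they determine the endomorphism.
Hence $\rho M$ is a rim component, and it determines $N$.
A classification of rim components for $n\geq4$ would thus include a classification of all indecomposable two-parameter representations.

\end{document}
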